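\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[authoryear,round]{natbib}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{innerthm}{Theorem}
\newenvironment{restated}[1]{\renewcommand{\theinnerthm}{#1}\begin{innerthm}}{\end{innerthm}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\pow}{\mathcal{P}}
\newcommand{\pca}{\mathbb{A}}
\newcommand{\HP}{\mathsf{HP}}
\newcommand{\iHP}{\mathsf{iHP}^2}
\newcommand{\HAS}{\mathsf{HA}^2}
\newcommand{\PAT}{\mathsf{PA}^2}
\newcommand{\IHOL}{\mathsf{IHOL}}
\newcommand{\IZF}{\mathsf{IZF}}
\newcommand{\BW}{\mathsf{BW}}
\newcommand{\LC}{\mathsf{LC}}
\newcommand{\WLEM}{\mathsf{WLEM}}
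\newcommand{\CT}{\mathsf{CT}_0}
\newcommand{\RT}{\mathsf{RT}}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\Lad}{\mathrm{Lad}}
\newcommand{\Sep}{\mathrm{Sep}}

\title{The Constructive Paradox in Hume's Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Can a logicist avoid the actual infinite by becoming an intuitionist? Frege's Theorem survives the loss of excluded middle, which suggests that they can. We show that in intuitionistic logic Hume's Principle is exposed to the Burali-Forti paradox. It has no model in any realizability topos, and so none in the effective topos. It has a model in a Grothendieck topos only if the double negation of Dummett's linearity axiom holds there. Hence it has no sheaf model in which Brouwer's continuity principle is true, and intuitionistic set theory cannot prove that it is satisfiable. We also show that intuitionistic Frege arithmetic, unlike its classical counterpart, is not conservative over the corresponding second-order arithmetic. We conclude that the standard models of anti-classical mathematics are closed to a logicist who accepts Hume's Principle without restriction.
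\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Intuitionistic Models of Hume's Principle}

The neo-Fregean derivation of arithmetic rests on one non-logical axiom, Hume's Principle:
\begin{equation}\tag{HP}
\forall F,G\,(\#F=\#G\leftrightarrow F\approx G).
\end{equation}
Here $\#F$ is an object, the number of the $F$s, and $F\approx G$ says that there is a bijection between $F$ and $G$. The principle implies that there are infinitely many objects. A logicist who accepts only the potential infinite must therefore reinterpret it, and there are two ways to try.

The first is modal. One keeps classical logic, makes each world finite, and lets concepts range over the subsets of a world. \citet{Stafford} shows that this recovers first-order arithmetic but not second-order arithmetic. The second is the way of Brouwer and Dummett. One admits concepts whose instances are never all available, and gives up excluded middle when reasoning about them. This appears to cost nothing, because of the following result \citep{Bell99a,SL}.

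\begin{thm}[Frege's Theorem, intuitionistic form]\label{thm:frege}
The theory $\iHP$, which is Hume's Principle in intuitionistic second-order logic, defines a concept $\nn$ holding only of numbers, together with zero and successor, and proves the second-order Dedekind--Peano axioms for them.
\end{thm}

\noindent The theories we use are defined in Appendix~\ref{ap:theories}. Of course $\iHP$ is consistent, since it has classical models. But in a classical model the infinite is complete. What the intuitionistic logicist needs is a model in which the future stays open, like those which show the mathematics of Brouwer or of Markov to be coherent. These are Kripke, Beth and topological models, sheaf models more generally, and realizability models. Each is a topos, so a single definition covers them all.

\begin{definition}\label{def:hume}
A \emph{Hume structure} is a set $V$ with a function $\#:\pow(V)\to V$ such that $\#F=\#G\leftrightarrow F\approx G$ for all $F,G\subseteq V$. A \emph{model of Hume's Principle} in a topos is an object and a morphism which form a Hume structure in the internal logic of the topos.
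\end{definition}

\begin{rem}\label{rem:kripke}
For the topos of functors from a partial order $K$ to sets, this is the full Kripke semantics on the frame $K$. There is a domain $V_w$ at each world and a transition map $V_w\to V_v$ whenever $w\leq v$. These maps need not be injective, since an identity may come to be established later. A concept at $w$ is any family of sets $F_v\subseteq V_v$, for $v\geq w$, which is closed under the transition maps. Two concepts are equinumerous at $w$ when there are bijections between them at all $v\geq w$ which commute with the transition maps.
\end{rem}

The simplest example explains why Hume's Principle is classically harmless.

\begin{exmp}\label{ex:classical}
If there is only one world, let $V=\omega\cup\{\aleph_0\}$ and let $\#$ be cardinality. Frege obtains each new number by counting the earlier ones. The process stops at $\aleph_0$, because adding one object to an infinite set does not give a new cardinality.
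\end{exmp}

\noindent One fork in the frame changes the situation.

\begin{exmp}\label{ex:fork}
Let world $0$ have two incomparable successors $1$ and $2$. Put $V_1=V_2=S$ and $V_0=S\times S$, with the projections as transition maps. A concept at $0$ which holds of everything at $1$ and $2$ is an arbitrary bipartite graph on two copies of $S$. Two such concepts are equinumerous just in case the graphs are isomorphic.
\end{exmp}

\noindent So where the future is open, equinumerosity can do the work of isomorphism of relations. Abstraction on isomorphism of relations leads to the Burali-Forti paradox. One fork is not enough for a contradiction, since the graphs are counted at an earlier world than their vertices. We will see that the paradox does arise when the forks never run out.

\subsection{Main Results}

Write $\WLEM$ for weak excluded middle and $\LC$ for Dummett's linearity axiom, each as a single sentence quantifying over all propositions:
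\[
\WLEM:\ \forall p\,(\neg p\vee\neg\neg p),\qquad\qquad
\LC:\ \forall p,q\,((p\to q)\vee(q\to p)).
\]
Excluded middle implies $\LC$, and $\LC$ implies $\WLEM$. Because of the quantifiers, neither $\neg\neg\LC$ nor $\neg\neg\WLEM$ is intuitionistically valid. Indeed Brouwer's continuity principle and Church's Thesis each refute $\WLEM$.

Let $\IHOL$ be intuitionistic higher-order logic with natural numbers. Let $\BW$ be the Bourbaki--Witt principle, that every progressive map on a chain-complete partial order has a fixed point. It follows from Zorn's Lemma, and it holds in every Grothendieck topos \citep{BL}, so on its own it has no consequences for propositional logic. Our first theorem determines what happens when Hume's Principle is added.

\begin{thm}\label{thm:sheaf}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item $\IHOL+\BW+\HP$ proves $\neg\neg\LC$. In particular, $\neg\neg\LC$ is true in every Grothendieck topos which contains a model of Hume's Principle.
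\item Let $\varphi$ be a propositional formula with universal closure $\forall\varphi$. Then $\IHOL+\BW+\HP$ proves $\neg\neg\forall\varphi$ if and only if $\varphi$ is a theorem of Dummett's logic. It proves $\forall\varphi$ if and only if $\varphi$ is a theorem of intuitionistic logic.
\end{enumerate}
\end{thm}

\noindent By (ii), neither $\LC$ nor the double negation in (i) can be improved. Part (i) places no bound on the size of the domains, so the following hold however many objects one is prepared to posit.

\begin{cor}\label{cor:sheaf}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item $\IHOL+\BW+\HP$ refutes Church's Thesis $\CT$, and refutes the statement that all functions $\nn^\nn\to\nn$ are continuous.
\item If Hume's Principle has a full Kripke model on $K$, then every world of $K$ sees a world above which $K$ is linear.
\item Hume's Principle has no sheaf model over a non-empty metric space without isolated points, such as the real line or Baire space.
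\item Intuitionistic set theory $\IZF$ does not prove that there is a Hume structure.
\end{enumerate}
\end{cor}

\noindent Realizability toposes do not satisfy $\BW$ \citep{BL}, so one might look for a model there. Our second theorem shows that there is none.

\begin{thm}\label{thm:real}
No non-trivial realizability topos, relative or not, contains a model of Hume's Principle. In particular there is no model in the effective topos or in the Kleene--Vesley topos.
\end{thm}

Our third theorem concerns derivability in second-order logic, with no additional principle. Classically Frege's Theorem has a converse. Example~\ref{ex:classical} can be carried out in second-order Peano arithmetic $\PAT$, so Hume's Principle proves nothing about the natural numbers that $\PAT$ does not \citep{Boolos}. The converse fails for second-order Heyting arithmetic $\HAS$.

\begin{thm}\label{thm:cons}
\leavevmode
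\begin{enumerate}[label=(\roman*)]
\item $\iHP+\neg\WLEM$ proves Basic Law V for concepts of natural numbers, for a definable extension operator, and it proves $\Con(\PAT)$.
\item There is a sentence of first-order arithmetic which is provable in $\iHP$ but not in $\HAS$.
\end{enumerate}
\end{thm}

\noindent We do not know whether $\BW$ can be dropped from Theorem~\ref{thm:sheaf}.i. In particular we do not claim that $\iHP+\CT$ is inconsistent. Our results show that it is stronger than $\PAT$, and that it has no model of either standard kind.

\subsection{Varieties of Constructive Logicism}

The proposal that a logicist needs only a potential infinity is due to \citet{Hodes84,Hodes90}, and \citet{Stafford} determines what it yields for classical modal models with finite worlds. Stafford contrasts his negative result with the intuitionistic case, where Frege's Theorem goes through in full. The connection between intuitionistic logic and a strict form of potentialism is developed by \citet{LS} and \citet{Linnebo}. Our results suggest that this second route also has a cost, which shows up in the models and not in the derivation of arithmetic. Stafford's two main frames fall on opposite sides of Theorem~\ref{thm:sheaf}. The frame of non-empty finite subsets of $\omega$ is directed but nowhere linear, so it carries no model in the sense of Definition~\ref{def:hume}. The frame $\omega$ does carry one, with infinite domains, if the generalised continuum hypothesis holds.

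The closest earlier work is that of \citet{Bell99a,Bell99b} and \citet{SL}. Bell requires $\#$ to be defined only on a family containing the finite sets, and he shows that structures of this kind can be recovered constructively from the natural numbers. Our theorems show that this restriction matters. Shapiro and Linnebo derive arithmetic from Hume's Principle in intuitionistic second-order logic. We are not aware of earlier work on whether the unrestricted principle has models in which the anti-classical axioms hold.

Several of our ingredients are old. The idea that a set-theoretic principle can conceal a logical one goes back to \citet{Diaconescu}, and \citet{PB} prove such a result for the Cantor--Bernstein theorem. That abstraction on order types is paradoxical was pointed out in this setting by \citet{Hodes84}, and \citet{ED} uses the Burali-Forti paradox against other abstraction principles in classical logic. The ladders of Section~\ref{sec:ladder} adapt the order property of \citet{Shelah}. The use of trichotomous ordinals, and of classical ordinals inside realizability toposes, follows \citet{BL}. \citet{MA} use a consistency statement to show that classical two-sorted Frege arithmetic is not conservative over pure second-order logic. Theorem~\ref{thm:cons} also uses a consistency statement, but for a different failure of conservativeness, which has no classical counterpart.

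\subsection{Outline of paper}

Section~\ref{sec:defs} attaches a set $Z_a$ to each point $a$ of a well-founded order. Section~\ref{sec:boot} shows that if these sets are connected and have different cardinalities, then Frege's method of generating numbers runs along the whole order. Section~\ref{sec:ladder} gives the means of proving that the cardinalities differ. Theorems~\ref{thm:sheaf}, \ref{thm:real} and~\ref{thm:cons} are proved in Sections~\ref{sec:sheaf}, \ref{sec:real} and~\ref{sec:cons}.

\section{Definitions for a Transfinite Grundlagen}\label{sec:defs}

Sections~\ref{sec:defs}--\ref{sec:ladder} take place in $\IHOL$. A proposition $p$ is \emph{stable} if $\neg\neg p\to p$. When proving a stable proposition we may argue by cases on finitely many other propositions, since $\neg\neg(r\vee\neg r)$ always holds. We use no form of choice beyond unique choice and finite choice.

Fix a Hume structure $V$. The first definition allows us to count sets which are not subsets of $V$.

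\begin{definition}
A set $Y$ is \emph{numerable} if there is an injection $Y\to V$. Its \emph{number} is then $\#G$, where $G\subseteq V$ is any set with $G\approx Y$.
\end{definition}

\noindent By Hume's Principle this does not depend on $G$, and two numerable sets have the same number exactly when they are equinumerous. Subsets of numerable sets are numerable.

Next we describe the orders along which we will count. The definition is loose enough to cover both sheaf models and realizability.

\begin{definition}\label{def:scale}
A \emph{scale} is a set $L$ with a relation $<$ and elements $0,1$ such that:
\begin{enumerate}[label=(\alph*)]
\item $<$ is transitive and well-founded, that is, induction along $<$ holds for all subsets of $L$;
\item for all $x,y$, the proposition $x=y$ is stable, and $\neg\neg(x<y\vee x=y\vee y<x)$;
\item nothing is below $0$, and $x<1$ if and only if $x=0$.
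\end{enumerate}
We write $L_a$ for $\{x\mid x<a\}$ and $x\leq y$ for $\neg(y<x)$.
\end{definition}

\begin{exmp}
A \emph{trichotomous ordinal} is a set $W$ with a transitive well-founded relation such that $x<y\vee x=y\vee y<x$ for all $x,y$. Both $=$ and $<$ are then decidable. The ordered sum $\nn+W$ is a trichotomous ordinal and a scale.
\end{exmp}

\begin{definition}\label{def:rung}
A \emph{rung} is a set $P\subseteq L$ such that
\[
x\in P\ \wedge\ y\in P\ \wedge\ x<y\ \wedge\ z<y\quad\rightarrow\quad z\in P .
\]
\end{definition}

\noindent Classically a rung is a singleton or an initial segment. We define it by an implication so that it is preserved by the operations below.

The main definition depends on a proposition $\delta$, which will be $\WLEM$ in Section~\ref{sec:sheaf} and $\top$ in Section~\ref{sec:real}.

\begin{definition}\label{def:Z}
For $a\in L$, let $Z_a$ be the set of all rungs $P\subseteq L_a$ such that:
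\begin{enumerate}[label=(Z\arabic*)]
\item if $1<a$ then $P$ is inhabited;
\item if $\delta$ then $\neg\neg(P=L_a)$.
\end{enumerate}
A pair of propositions $(p,q)$ is \emph{admissible} if $\delta\to\neg\neg(p\wedge q)$.
\end{definition}

\noindent Note that $L_a\in Z_a$ for every $a$, and that $Z_0=\{\varnothing\}$. In classical logic with $\delta$ true, every $Z_a$ is a singleton. Intuitionistically we will recover $a$ from the cardinality of $Z_a$. To do so we need some structure which every bijection preserves.

\begin{definition}
Fix propositions $p,q$. Elements $y,z$ of a set $Y$ \emph{agree} if $p\wedge q\to y=z$. They \emph{glue in $Y$} if there is $x\in Y$ with $p\to x=y$ and $q\to x=z$.
\end{definition}

\noindent Both notions are defined from identity alone, so they are preserved and reflected by bijections.

\subsection{Some preliminary results}

The first lemma isolates the step by which Frege produces new objects.

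\begin{lem}\label{lem:count}
Let $(F_x)_{x\in X}$ be a family of sets such that $F_x\approx F_y$ implies $x=y$. Then the set $X^\circ=\{x\in X\mid F_x\text{ is numerable}\}$ is numerable.
\end{lem}

\begin{proof}
The function sending $x\in X^\circ$ to the number of $F_x$ is injective.
\end{proof}

\begin{lem}\label{lem:finite}
For each $n\in\nn$, the set $\{m\mid m<n\}$ is numerable.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:count} with $X=\nn$ and $F_n=\{m\mid m<n\}$. If every $m<n$ is in $X^\circ$, then $F_n\subseteq X^\circ$. So $F_n$ is numerable and $n\in X^\circ$. By induction $X^\circ=\nn$.
\end{proof}

\noindent Gluing in $Z_a$ has a simple description.

\begin{lem}\label{lem:glue}
Let $P,Q\in Z_a$ agree, and put $R=\{w<a\mid (p\to w\in P)\wedge(q\to w\in Q)\}$. If $1<a$, then $P$ and $Q$ glue in $Z_a$ if and only if $R$ is inhabited. If $a\leq 1$, then they glue in $Z_a$.
\end{lem}

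\begin{proof}
Suppose $1<a$ and $R'\in Z_a$ witnesses that $P$ and $Q$ glue. Then $R'$ is inhabited and $R'\subseteq R$.

For the remaining claims we show that $R$ is a witness. If $p$ holds then $R=P$, because $q$ then implies $P=Q$. Similarly $q$ implies $R=Q$. The set $R$ is a rung because $P$ and $Q$ are. It satisfies (Z2) because $P=Q=L_a$ implies $R=L_a$. Finally it satisfies (Z1) if it is inhabited or if $a\leq 1$.
\end{proof}

\begin{lem}\label{lem:zeroone}
If $Z_1\approx Z_0$, then $r\vee\neg r$ holds for every proposition $r$.
\end{lem}

\begin{proof}
The set $\{w<1\mid r\vee\neg r\}$ belongs to $Z_1$. If $Z_1$ is a singleton then this set is $L_1=\{0\}$.
\end{proof}

\section{Proving the Bootstrapping Lemma}\label{sec:boot}

We now repeat the argument of Lemma~\ref{lem:finite} along an arbitrary scale. The idea is that a disjoint union of the sets $Z_c$ remembers which summands occur in it, and how often. So the numbers of such unions can code arbitrary subsets of $L_a$, and hence the elements of $Z_a$.

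\begin{lem}[Bootstrapping]\label{lem:boot}
Let $L$ be a scale, and suppose that for all $a,c\in L$:
\begin{enumerate}
\item[\textup{(C)}] every function $Z_a\to L\times\nn$ is constant;
\item[\textup{(D)}] if $Z_a\approx Z_c$ then $a=c$.
\end{enumerate}
Then $L$ is numerable, and so is every $Z_a$.
\end{lem}

\begin{proof}
Let $X=\{(a,n,P)\mid a\in L,\ n\in\nn,\ P\in Z_a\}$. It is the disjoint union of the inhabited \emph{blocks} $B(c,m)=\{c\}\times\{m\}\times Z_c$. For $x=(a,n,P)\in X$ and $c\in L$ put
\[
M_x(c)=\{m\in\nn\mid (c=0\wedge m<3n)\vee(c<a\wedge m\leq 3n)\vee(c\in P\wedge m=3n+1)\},
\]
and let $F_x$ be the union of the blocks $B(c,m)$ with $m\in M_x(c)$.

We first show that $F_x\approx F_{x'}$ implies $x=x'$. Let $x=(a,n,P)$ and $x'=(a',n',P')$, and let $f:F_x\to F_{x'}$ be a bijection. By (C), $f$ maps each block $B(c,m)$ of $F_x$ into a single block $B(c',m')$ of $F_{x'}$. For the same reason $f^{-1}$ maps $B(c',m')$ into a single block, which must be $B(c,m)$. So $f$ restricts to a bijection between these two blocks, and $c=c'$ by (D). It follows that
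\begin{equation}\label{eq:M}
M_x(c)\approx M_{x'}(c)\quad\text{for every }c\in L.
\end{equation}

The equations $n=n'$ and $a=a'$ are stable, so we may prove them by cases. If $a=0$ then $P$ is empty and $M_x(0)$ has $3n$ elements. If $0<a$ then $M_x(0)$ has $3n+1$ or $3n+2$ elements. Hence (\ref{eq:M}) gives $n=n'$, and shows that $a=0$ if and only if $a'=0$. If $0<a'<a$, then $M_x(a')$ is inhabited and $M_{x'}(a')$ is empty, contrary to (\ref{eq:M}). The case $0<a<a'$ is symmetric. So $a=a'$.

Now let $c\in P$. Then $c<a$, so $M_x(c)=\{0,\dots,3n+1\}$. By (\ref{eq:M}) this finite set injects into its subset $M_{x'}(c)$. An injection of a finite set of natural numbers into itself is surjective, so $3n+1\in M_{x'}(c)$. This means that $c\in P'$. By symmetry $P=P'$, and so $x=x'$.

By Lemma~\ref{lem:count}, the set $X^\circ$ of those $x$ with $F_x$ numerable is itself numerable. If $x=(0,n,P)$, then $F_x$ consists of $3n$ blocks, each a singleton, so $x\in X^\circ$ by Lemma~\ref{lem:finite}. We show by induction on $a$ that every $x=(a,n,P)$ is in $X^\circ$. Each element of $F_x$ has a first coordinate which is $0$ or is below $a$. So $F_x\subseteq X^\circ$, by the case just treated and the induction hypothesis. Therefore $F_x$ is numerable, and $x\in X^\circ$.

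Thus $X$ is numerable. The maps $a\mapsto(a,0,L_a)$ and $P\mapsto(a,0,P)$ inject $L$ and $Z_a$ into $X$.
\end{proof}

\section{Proving the Ladder Lemmas}\label{sec:ladder}

Condition (C) will be easy to check, and the work lies in (D). We will show that a bijection $Z_a\to Z_c$ produces a pattern of length $a$ inside $L_c$, and that there is no room for such a pattern when $c<a$. The pattern is obtained only up to a proposition $s$, and so what we prove is that $s$ holds.

\begin{definition}\label{def:ladder}
For $a,c\in L$ and a proposition $s$, let $\Lad(a,c,s)$ say that there are families $(I_u)_{u<a}$ and $(J_v)_{v<a}$ such that for all $u,v<a$:
\begin{enumerate}[label=(L\arabic*)]
\item $I_u$ and $J_v$ are rungs contained in $L_c$;
\item if $u\leq v$ then $I_u\cap J_v$ is inhabited;
\item if $v<u$ and $I_u\cap J_v$ is inhabited, then $s$.
\end{enumerate}
For propositions $p,q$, let $\Sep(p,q)$ be the proposition
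\[
\exists w,u\in L\,\big[(p\to (q\vee w=u))\wedge(q\to (p\vee w\neq u))\big].
\]
\end{definition}

\noindent If equality on $L$ is decidable, then $\Sep(p,q)$ implies $(p\to q)\vee(q\to p)$. For $w=u$ gives $q\to p$, and $w\neq u$ gives $p\to q$.

\begin{lem}\label{lem:transfer}
Suppose that $1<a$, that $Z_a\approx Z_c$, and that $(p,q)$ is admissible. If $1<c$ then $\Lad(a,c,\Sep(p,q))$. If $c\leq 1$ then $\Lad(a,1,\Sep(p,q))$.
\end{lem}

\begin{proof}
Let $f:Z_a\to Z_c$ be a bijection and let $b$ be $p\wedge q$. For $u,v<a$ put
\[
P_u=\{w<a\mid w=u\vee b\},\qquad Q_v=\{w<a\mid w\leq v\vee b\}.
\]
These are inhabited rungs. If $b$ holds they equal $L_a$. So they agree, and they satisfy (Z2) by admissibility. By Lemma~\ref{lem:glue}, $P_u$ and $Q_v$ glue in $Z_a$ if and only if there is $w<a$ such that
\[
p\to(w=u\vee b)\qquad\text{and}\qquad q\to(w\leq v\vee b).
\]
If $u\leq v$, then $w=u$ is a witness. If $v<u$, then $w\leq v$ implies $w\neq u$, so any witness proves $\Sep(p,q)$. Since $f$ is a bijection, $f(P_u)$ and $f(Q_v)$ agree, and we have:
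\begin{equation}\label{eq:glue}
\begin{minipage}{.85\textwidth}
if $u\leq v$ then $f(P_u)$ and $f(Q_v)$ glue in $Z_c$, and if $v<u$ and they glue in $Z_c$ then $\Sep(p,q)$.
\end{minipage}
\end{equation}

Suppose $1<c$. Put
\[
I_u=\{w<c\mid p\to w\in f(P_u)\},\qquad J_v=\{w<c\mid q\to w\in f(Q_v)\}.
\]
These are rungs. By Lemma~\ref{lem:glue}, $I_u\cap J_v$ is inhabited exactly when $f(P_u)$ and $f(Q_v)$ glue. So (L2) and (L3) follow from (\ref{eq:glue}).

Suppose instead that $c\leq 1$. Then $f(P_u)$ and $f(Q_v)$ always glue, by Lemma~\ref{lem:glue}. So we may take $I_u=J_v=\{0\}$.
\end{proof}

\begin{lem}\label{lem:ladder}
Let $L=\nn+W$, where $W$ is a trichotomous ordinal. If $c<a$ and $\Lad(a,c,s)$, then $s$.
\end{lem}

\begin{proof}
Call $m$ a \emph{mark} of $u<a$ if $m\in I_u\cap J_u$. By (L1) and (L2), each $u<a$ has a mark and all marks are below $c$. By (L3), if two different indices share a mark then $s$. If $c\in\nn$, choose marks for the indices $0,\dots,c$. Two of them coincide, and we are done. So assume that $c\in W$. Then every natural number is an index.

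\emph{Step 1. Let $t<u<v<y<a$ have marks $m_t,m_u,m_v,m_y$, with $m_t<m_u$. Then $s$ or $m_v<m_y$.}

Take $w\in I_u\cap J_v$. If $w\neq m_u$, then the rung $I_u$ has two distinct elements, so it contains everything below $m_u$. Hence $m_t\in I_u\cap J_t$, which gives $s$. If $w=m_u=m_v$, then $u$ and $v$ share a mark, which gives $s$. If $w\neq m_v$, then in the same way $J_v$ contains everything $\leq m_v$. So either $m_v<m_y$, or else $m_y\in I_y\cap J_v$, which gives $s$.

\emph{Step 2. Either $s$, or for some $t\in\nn$ there is a mark of $t$ below a mark of $t+1$.}

We prove by induction on $m\in L$ that this disjunction holds whenever $m$ is a mark of some $t\in\nn$. Let $m'$ be a mark of $t+1$. If $m<m'$ we are done. If $m=m'$ we have $s$. If $m'<m$ the induction hypothesis applies. As $0$ has a mark, Step 2 follows.

We may now assume that we have such a $t$. Define $\sigma:L\to L$ by $\sigma(z)=z+t+2$ for $z\in\nn$ and $\sigma(z)=z$ for $z\in W$. It is strictly increasing, its values lie above $t+1$, and $\sigma(c)=c$.

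\emph{Step 3. If $z\leq c$ and $m$ is a mark of $\sigma(z)$, then $s$ or $z\leq m$.}

We use induction on $z$. Suppose $m<z$, and let $m'$ be a mark of $\sigma(m)$. By the induction hypothesis, $s$ or $m\leq m'$. By Step 1, applied to $t<t+1<\sigma(m)<\sigma(z)$, we have $s$ or $m'<m$. Hence $s$.

Finally take $z=c$ in Step 3. Every mark is below $c$, so $s$ holds.
\end{proof}

\section{Proof of Theorem~\ref{thm:sheaf}}\label{sec:sheaf}

We continue in $\IHOL$, and take $\delta$ to be $\WLEM$. The next two lemmas verify the hypotheses of Lemma~\ref{lem:boot} for scales $L=\nn+W$, where $W$ is a trichotomous ordinal.

\begin{lem}\label{lem:C}
Every such scale satisfies \textup{(C)}.
\end{lem}

\begin{proof}
Let $g:Z_a\to L\times\nn$ and $P\in Z_a$. Equality on $L\times\nn$ is decidable, so it is enough to refute $g(P)\neq g(L_a)$. Assume this inequality. Then $P\neq L_a$, so $\neg\WLEM$ by (Z2). Thus (Z2) is vacuous, and for every proposition $r$ the set
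\[
P^r=\{w<a\mid w\in P\vee r\}
\]
belongs to $Z_a$. It equals $L_a$ if $r$, and it equals $P$ if $\neg r$. So $g(P^r)=g(L_a)$ implies $\neg\neg r$, and $g(P^r)\neq g(L_a)$ implies $\neg r$. This proves $\WLEM$, a contradiction.
\end{proof}

\begin{lem}\label{lem:D}
If $\neg\LC$, then every such scale satisfies \textup{(D)}.
\end{lem}

\begin{proof}
By trichotomy it is enough to refute $Z_a\approx Z_c$ for $c<a$. If $a=1$, then $c=0$ and Lemma~\ref{lem:zeroone} gives excluded middle, and hence $\LC$. Otherwise $1<a$. Then Lemmas~\ref{lem:transfer} and~\ref{lem:ladder} give $\Sep(p,q)$, and so $(p\to q)\vee(q\to p)$, for every admissible pair $(p,q)$.

If $\neg\WLEM$, then every pair is admissible, so $\LC$ holds. If $\WLEM$, then for any $p,q$ we have $\neg p$, or $\neg q$, or $\neg\neg(p\wedge q)$. In the first two cases $(p\to q)\vee(q\to p)$ is trivial, and in the third the pair is admissible. So again $\LC$ holds. Both cases contradict $\neg\LC$.
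\end{proof}

\noindent We can now derive the Burali-Forti paradox.

\begin{restated}{\ref{thm:sheaf}.i}
$\IHOL+\BW+\HP$ proves $\neg\neg\LC$.
\end{restated}

\begin{proof}
Assume $\neg\LC$. Given a trichotomous ordinal $W$, form the scale $\nn+W+\{\infty\}$ and write $Z(W)$ for its set $Z_\infty$. By Lemmas~\ref{lem:boot}, \ref{lem:C} and~\ref{lem:D}, $Z(W)$ is numerable. Let $\tau(W)\in V$ be its number. For $w\in W$, the set $Z_w$ of this scale is $Z(W_w)$, where $W_w$ is the part of $W$ below $w$. So (D) gives
\begin{equation}\label{eq:tau}
\tau(W)\neq\tau(W_w)\quad\text{for all }w\in W.
\end{equation}

Let $\mathcal{T}$ be the set of trichotomous ordinals $(W,<)$ such that $W\subseteq V$ and $w=\tau(W_w)$ for all $w\in W$. Order $\mathcal{T}$ by saying that $W\sqsubseteq W'$ when $W$ is a downward closed suborder of $W'$.

Consider the union of a chain in $\mathcal{T}$. Finitely many of its elements always lie in a common member of the chain, so the union is transitive and trichotomous. Each member of the chain is a downward closed suborder of the union, so the union is well-founded and satisfies $w=\tau(W_w)$. It is the least upper bound of the chain. Thus $\mathcal{T}$ is chain-complete.

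If $W\in\mathcal{T}$, then $\tau(W)\notin W$ by (\ref{eq:tau}). Placing $\tau(W)$ on top of $W$ therefore gives a member $W^+$ of $\mathcal{T}$ with $W\sqsubseteq W^+$ and $W\neq W^+$. This is a progressive map with no fixed point, contrary to $\BW$.
\end{proof}

\noindent The statement about Grothendieck toposes follows, because they satisfy $\IHOL+\BW$.

\begin{proof}[Proof of Corollary~\ref{cor:sheaf}]
(i) It is enough to see that both principles refute $\WLEM$. Given $\WLEM$, the stable proposition $\forall n\,(\alpha(n)=0)$ is decidable for each $\alpha\in\nn^\nn$, and its characteristic function is discontinuous. Also $\WLEM$ decides, for each Turing machine, whether it fails to halt, and $\CT$ would make this decision computable.

(ii) If $u,v\geq w$ are incomparable, then the propositions `at or above $u$' and `at or above $v$' show that $w$ does not force $\LC$. Since $\neg\neg\LC$ holds, every world sees a world which forces $\LC$.

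(iii) Given a point $x$, choose disjoint open balls converging to $x$, and let $p$ be the union of every second ball. Then $x$ lies in neither $\neg p$ nor $\neg\neg p$. So $\WLEM$ has empty truth value, and $\neg\LC$ holds.

(iv) The Heyting-valued universe over the open subsets of the real line satisfies $\IZF$ and Zorn's Lemma \citep{Grayson}, and it satisfies $\neg\LC$ as in (iii). The proof of Theorem~\ref{thm:sheaf}.i can be carried out inside it.
\end{proof}

For the second half of the theorem we need some models, so we now work in classical set theory with choice. Given a partial order $K$ and non-zero cardinals $\kappa_w$ for $w\in K$, let $V_w=\prod_{v\geq w}\kappa_v$, with the projections as transition maps.

\begin{lem}\label{lem:model}
Suppose that for each $w$ the concepts at $w$ fall into at most $\kappa_w$ classes under equinumerosity. Then $V$ carries a full Kripke model of Hume's Principle.
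\end{lem}

\begin{proof}
Let $i_w$ inject these classes into $\kappa_w$. For a concept $F$ at $w$, let $\#F\in V_w$ have as its $v$th coordinate the value of $i_v$ on the class of the restriction of $F$ to $v$. This commutes with the transition maps. Also $\#F=\#G$ just in case $F$ and $G$ are equinumerous at every $v\geq w$, that is, just in case they are equinumerous at $w$.
\end{proof}

\begin{lem}\label{lem:frames}
Hume's Principle has a full Kripke model on every finite frame. If the generalised continuum hypothesis holds, it has one on the frame $\omega$.
\end{lem}

\begin{proof}
For a finite frame, choose the $\kappa_w$ from the top down. Let $\mu$ be infinite and at least $\kappa_v$ for all $v>w$, and put $\kappa_w=2^\mu$. Then $V_w=\kappa_w\times U$, where $U=\prod_{v>w}\kappa_v$ has size at most $\mu$. A concept $F$ at $w$ is determined up to equinumerosity by the sets $F_v$ for $v>w$, together with the cardinality of the part of $F_w$ over each point of $U$. There are at most $2^\mu\cdot(2^\mu)^\mu=\kappa_w$ possibilities.

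For $\omega$, let every $\kappa_n$ be $\kappa=\beth_{\omega+2}=\aleph_{\omega+2}$. Then each $V_n$ has size $\kappa$, and there are only countably many cardinals $\leq\kappa$. It is enough to count, up to isomorphism, the diagrams $F_0\to F_1\to\cdots$ of sets of size at most $\kappa$.

For $x\in F_n$, let $T_x$ be the tree consisting of $x$ and the elements which are eventually mapped to $x$. Its isomorphism type is determined by how many preimages of $x$ have a tree of each type. By induction there are at most $\beth_n$ types at level $n$. A connected component of the diagram is the increasing union of the trees $T_{x_n}$ along the orbit $(x_n)_{n\geq k}$ of any one of its elements.

Suppose two orbits $(x_n)_{n\geq k}$ and $(y_n)_{n\geq k}$ have $T_{x_n}\cong T_{y_n}$ for all $n\geq k$. Any isomorphism $T_{x_n}\to T_{y_n}$ extends to an isomorphism $T_{x_{n+1}}\to T_{y_{n+1}}$, since the remaining preimages of $x_{n+1}$ and $y_{n+1}$ can be matched according to type. So the two components are isomorphic. There are therefore at most $\beth_\omega^{\aleph_0}\leq\beth_{\omega+1}$ types of component. A diagram is determined by the number of its components of each type, so there are at most $\aleph_0^{\beth_{\omega+1}}=\kappa$ diagrams.
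\end{proof}

\begin{restated}{\ref{thm:sheaf}.ii}
$\IHOL+\BW+\HP$ proves $\neg\neg\forall\varphi$ if and only if $\varphi$ is a theorem of Dummett's logic, and it proves $\forall\varphi$ if and only if $\varphi$ is a theorem of intuitionistic logic.
\end{restated}

\begin{proof}
If $\varphi$ is a theorem of Dummett's logic, then $\LC$ implies $\forall\varphi$, and part (i) applies. If it is not, then $\varphi$ fails in every infinite linear Heyting algebra \citep{Dummett59}, and so on the frame $\omega$. The part of $\omega$ above any world is isomorphic to $\omega$. So the model of Lemma~\ref{lem:frames} satisfies $\neg\forall\varphi$. Unprovability is an arithmetical statement, so the continuum hypothesis is removed by working in the constructible universe.

For the second claim, any formula which is not an intuitionistic theorem fails on a finite frame, and Lemma~\ref{lem:frames} gives a model on that frame.
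\end{proof}

\section{Proof of Theorem~\ref{thm:real}}\label{sec:real}

Fix a non-trivial realizability topos $\RT(\pca,\pca')$. The standard facts (B1)--(B5) which we use about it are listed in Appendix~\ref{ap:real}. We reason about the topos classically. Let $\kappa$ be an infinite cardinal, let $L$ be the object $\nabla\kappa$ with the order induced by that of $\kappa$, and take $\delta$ to be $\top$. The order on $L$ is not trichotomous, which is why we allowed the weaker notion of a scale.

\begin{lem}\label{lem:nabla}
In the topos, $L$ is a scale and satisfies \textup{(C)}.
\end{lem}

\begin{proof}
Apart from well-foundedness, the conditions of Definition~\ref{def:scale} are true of $\kappa$ and are realized by constant functions, by (B2) and (B3). For well-foundedness, suppose that $r$ realizes
\[
\forall x\,(\forall y\,(y<x\to y\in A)\to x\in A).
\]
By (B5) we can compute from $r$ an element $g$ with $gz\simeq rg$ for all $z$. By transfinite induction on $x\in\kappa$, $rg$ is defined and realizes $x\in A$. Indeed, the induction hypothesis says that $g$ realizes $\forall y\,(y<x\to y\in A)$.

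For (C), every $P\in Z_a$ satisfies $\neg\neg(P=L_a)$, and equality on $L\times\nn$ is stable.
\end{proof}

\noindent For (D) we combine Lemma~\ref{lem:transfer}, used inside the topos, with Lemma~\ref{lem:ladder}, used outside it. We will find four elements of $\pca$ which between them realize $\Sep(p,q)$ for all non-empty $p$ and $q$. The next lemma shows that this is too few.

\begin{lem}\label{lem:four}
There is no set $E\subseteq\pca$ with at most four elements which contains a realizer of $\Sep(p,q)$ for all non-empty $p,q\subseteq\pca$.
\end{lem}

\begin{proof}
Consider the $81$ pairs $p=\{\bar k\}$, $q=\{\bar l\}$ of singletons of numerals with $k,l<9$. A realizer of $\Sep(p,q)$ is a pair $\langle g,g'\rangle$ such that, for some $w,u\in\kappa$, $g\bar k$ realizes $q\vee w=u$ and $g'\bar l$ realizes $p\vee w\neq u$. One of $w=u$ and $w\neq u$ has no realizer. So either $g\bar k$ is $\bar l$ with the left tag, or $g'\bar l$ is $\bar k$ with the left tag. For fixed $\langle g,g'\rangle$, the first alternative holds for at most one $l$ for each $k$, and the second for at most one $k$ for each $l$. So each element of $E$ serves at most $18$ pairs, and $4\cdot 18<81$.
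\end{proof}

\begin{lem}\label{lem:realD}
In the topos, $L$ satisfies \textup{(D)}.
\end{lem}

\begin{proof}
It is enough to show that $Z_a\approx Z_c$ has no realizer when $c<a<\kappa$, for then (D) is realized by a constant function. Suppose that it has one.

If $a=1$, then Lemma~\ref{lem:zeroone} gives a realizer of $\forall r\,(r\vee\neg r)$. This is impossible, as it would have the left tag for $r=\pca$ and the right tag for $r=\varnothing$. So $1<a$. Put $d=\max(c,1)$, so that $d<a$. By Lemma~\ref{lem:transfer}, there is a realizer of
\[
\forall p,q\,\big(\neg\neg(p\wedge q)\to\Lad(a,d,\Sep(p,q))\big).
\]
When $p$ and $q$ are non-empty, everything realizes $\neg\neg(p\wedge q)$. So one element of $\pca$ realizes $\Lad(a,d,\Sep(p,q))$ for all non-empty $p,q$.

Unpack this element by (B1)--(B3), supplying a fixed dummy realizer for each true inequality between ordinals. We obtain $i_0,j_0,h,h',r\in\pca$, \emph{independent of $p$ and $q$}, with the following property. For all non-empty $p,q$ there are sets $I_u(w),J_v(w)\subseteq\pca$, for $u,v<a$ and $w<\kappa$, which are empty unless $w<d$, such that:
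\begin{enumerate}[label=(\alph*)]
\item if $x<y$, $z<y$, $i\in I_u(x)$ and $i'\in I_u(y)$, then $hii'\in I_u(z)$, and likewise for $h'$ and $J_v$;
\item if $u\leq v$, then there is $w$ with $i_0\in I_u(w)$ and $j_0\in J_v(w)$;
\item if $v<u$, $i\in I_u(w)$ and $j\in J_v(w)$, then $rij$ realizes $\Sep(p,q)$.
\end{enumerate}
Let $i_1=hi_0i_0$ and $j_1=h'j_0j_0$, if these are defined. Let $E$ consist of those of $ri_0j_0$, $ri_0j_1$, $ri_1j_0$, $ri_1j_1$ which are defined.

Fix non-empty $p,q$. Let $I^*_u$ be the set $\{w\mid i_0\in I_u(w)\}$ if this is a singleton, and its downward closure otherwise. Define $J^*_v$ from $j_0$ in the same way. These are classical rungs contained in $d$. By (a), if $w\in I^*_u$ then $I_u(w)$ contains $i_0$ or $i_1$, and if $w\in J^*_v$ then $J_v(w)$ contains $j_0$ or $j_1$. By (b), $I^*_u$ meets $J^*_v$ whenever $u\leq v$.

Now apply Lemma~\ref{lem:ladder} to the ordinal $\kappa$, with $s$ the statement that $I^*_u$ meets $J^*_v$ for some $v<u<a$. We conclude that $s$ is true. So by (c), $E$ contains a realizer of $\Sep(p,q)$. Since $E$ does not depend on $p$ and $q$, this contradicts Lemma~\ref{lem:four}.
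\end{proof}

\begin{restated}{\ref{thm:real}}
No non-trivial realizability topos, relative or not, contains a model of Hume's Principle.
\end{restated}

\begin{proof}
Suppose that $V$ is a model. Choose $\kappa$ infinite and greater than the cardinality of the underlying set $|V|$. By Lemmas~\ref{lem:boot}, \ref{lem:nabla} and~\ref{lem:realD}, it is true in the topos that $\nabla\kappa$ injects into $V$. By (B4), the graph of the injection is a realizability predicate $R$ on $\kappa\times|V|$. As totality is realized, for each $\xi<\kappa$ there is $v\in|V|$ with $R(\xi,v)$ non-empty. As injectivity is realized, no $v$ serves two different ordinals. So $\kappa$ injects into $|V|$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:cons}}\label{sec:cons}

The arguments so far have used higher types. But one round of bootstrapping can be done in second-order logic, with simpler sets in place of the $Z_a$. We work in $\iHP$, with the natural numbers given by Theorem~\ref{thm:frege}. Partition $\nn$ into consecutive intervals $B_0,B_1,\dots$, where $B_n$ has $n+1$ elements, and put
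\[
C_n=\{x\mid \exists F\,(x=\#F)\wedge\neg\neg(x\in B_n)\}.
\]
Then $B_n\subseteq C_n$. If $x\in C_n\cap C_m$, then $\neg\neg(n=m)$ and so $n=m$.

\begin{lem}\label{lem:Cn}
If $C_n\approx C_m$ then $n=m$. If $\neg\WLEM$, then every function $C_n\to\nn$ is constant.
\end{lem}

\begin{proof}
Suppose $m<n$. A bijection $C_n\to C_m$ sends $B_n$ to $n+1$ distinct objects, none of which fails to be in $B_m$. Double negation commutes with finite conjunctions, so this contradicts the pigeonhole principle. The case $n<m$ is symmetric.

Now let $g:C_n\to\nn$, and suppose that $x=\#F$ and $y=\#G$ are members of $C_n$ with $g(x)\neq g(y)$. For a proposition $r$ put
\[
z=\#\{u\mid (r\wedge Fu)\vee(\neg r\wedge Gu)\}.
\]
Then $r\to z=x$ and $\neg r\to z=y$, so $z\in C_n$. If $g(z)=g(x)$ then $\neg\neg r$, and otherwise $\neg r$. This proves $\WLEM$. So $\neg\WLEM$ implies that $g(x)=g(y)$ for all $x,y\in C_n$.
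\end{proof}

\begin{restated}{\ref{thm:cons}.i}
$\iHP+\neg\WLEM$ proves Basic Law V for concepts of natural numbers, for a definable extension operator, and it proves $\Con(\PAT)$.
\end{restated}

\begin{proof}
For $A\subseteq\nn$ let $\varepsilon A=\#\bigcup_{n\in A}C_n$. Coextensive concepts receive the same object. Conversely, suppose $\varepsilon A=\varepsilon A'$, and let $f$ be a bijection between the two unions. Let $n\in A$. By Lemma~\ref{lem:Cn}, $f$ maps $C_n$ into a single $C_m$ with $m\in A'$, and $f^{-1}$ maps $C_m$ into $C_n$. So $C_n\approx C_m$, whence $n=m$ and $n\in A'$. By symmetry we have
\[
\varepsilon A=\varepsilon A'\leftrightarrow\forall n\,(n\in A\leftrightarrow n\in A').
\]

We can now interpret intuitionistic third-order arithmetic, leaving its first-order part unchanged. The sets of numbers are the objects $\varepsilon A$, and $n$ is a member of $x$ when $\exists A\subseteq\nn\,(x=\varepsilon A\wedge n\in A)$. The sets of sets are the concepts of such objects. Full comprehension at both levels follows from comprehension in $\iHP$. Classical third-order arithmetic proves $\Con(\PAT)$, by defining truth for second-order arithmetic. It has the same $\Pi^0_1$ theorems as the intuitionistic theory, by the negative translation \citep{Friedman}.
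\end{proof}

\begin{restated}{\ref{thm:cons}.ii}
There is a sentence of first-order arithmetic which is provable in $\iHP$ but not in $\HAS$.
\end{restated}

\begin{proof}
Let $H(e)$ say that the $e$th Turing machine halts on input $e$, and let $\eta$ be the sentence $\neg\forall e\,(\neg H(e)\vee\neg\neg H(e))$. Since $\eta$ implies $\neg\WLEM$, part (i) shows that $\iHP$ proves
\[
\eta\to\Con(\PAT).
\]
Suppose $\HAS$ proved this. The unsolvability of the halting problem shows that $\HAS+\CT$ proves $\eta$, so it would prove $\Con(\PAT)$. By realizability, $\HAS+\CT$ has the same $\Pi^0_1$ theorems as $\HAS$ \citep[Ch.~III, \S2]{Troelstra}. So $\HAS$, and therefore $\PAT$, would prove $\Con(\PAT)$. This contradicts the second incompleteness theorem.
\end{proof}

\section{Conclusion}

We began with two ways for a logicist to treat the infinite as potential. The modal way with finite worlds loses second-order arithmetic. The intuitionistic way keeps it, but we have seen that it meets a different difficulty. Without excluded middle, the cardinality of a set can encode a well-ordering, and Frege's method of counting the numbers already obtained need never stop. In realizability models it always outruns the domain. In sheaf models it does so unless the truth values are, on a dense set of stages, linearly ordered.

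This bears on the problem of bad company. Hume's Principle is usually contrasted with Basic Law V and with abstraction on order types on the ground that it is satisfiable. That ground is not available to an intuitionist, since $\IZF$ does not prove it. In the effective topos, and in the topological models of analysis, all three principles are unsatisfiable. The results also give some support to \citet{Dummett91}, who held that the concept of cardinal number is indefinitely extensible. In those models every domain has more cardinalities than it has room for.

The logicist still has options. They can decline to assert any anti-classical principle, or they can restrict Hume's Principle, for instance to finite concepts as Bell does. They can also hope for a model in which the second-order quantifiers are not full. Whether there is one for Church's Thesis, and more generally whether $\iHP$ alone proves $\neg\neg\LC$, we leave open.

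\appendix

\section{Formal Theories}\label{ap:theories}

\begin{definition}
$\iHP$ is intuitionistic second-order logic with identity, with comprehension for relations of every arity and all formulas, and with the axiom (HP). Propositions are relations of arity $0$. The formula $F\approx G$ says that some binary relation is the graph of a bijection from $F$ to $G$. Arithmetical sentences are read in $\iHP$ by means of Theorem~\ref{thm:frege}.
\end{definition}

\begin{definition}
$\HAS$ is Heyting arithmetic with set variables, full comprehension and induction. $\PAT$ is $\HAS$ with excluded middle. Church's Thesis $\CT$ is the schema saying that if $\forall n\,\exists m\,\varphi(n,m)$, then there is a total computable function $g$ with $\forall n\,\varphi(n,g(n))$.
\end{definition}

\begin{definition}
$\IHOL$ is intuitionistic type theory with products, extensional power types and a type of natural numbers. It is sound for every topos with a natural numbers object \citep{LambekScott}. To add $\HP$ is to add a type $V$, a function $\#:\pow(V)\to V$, and the axiom that they form a Hume structure.
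\end{definition}

\begin{definition}
A \emph{chain} in a partial order is a subset any two of whose elements satisfy $x\sqsubseteq y\vee y\sqsubseteq x$. The order is \emph{chain-complete} if every chain has a least upper bound. A map $f$ is \emph{progressive} if $x\sqsubseteq f(x)$ for all $x$. The schema $\BW$ says, for each type, that every progressive map on a chain-complete partial order on a subset of that type has a fixed point.
\end{definition}

\noindent Zorn's Lemma gives a chain-complete order a maximal element, and any progressive map fixes such an element. \citet[\S4.3]{BL} prove that the Bourbaki--Witt principle holds in every cocomplete topos. As slices of Grothendieck toposes are Grothendieck toposes, it holds there with parameters as well.

\section{Facts about Realizability}\label{ap:real}

Let $\pca$ be a partial combinatory algebra with more than one element. Let $\pca'\subseteq\pca$ be closed under application and contain combinators $\mathsf{k}$ and $\mathsf{s}$ for $\pca$. These data determine the relative realizability topos $\RT(\pca,\pca')$, and the ordinary realizability toposes are those with $\pca'=\pca$. Kleene's first algebra gives the effective topos. His second algebra, with $\pca'$ its computable part, gives the Kleene--Vesley topos. The following facts can be found in \citet{vanOosten}. The descriptions of sets of realizers hold up to uniformly realized equivalence.

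\begin{enumerate}[label=(B\arabic*)]
\item Each sentence with parameters has a set of realizers in $\pca$, and it is true if it has a realizer in $\pca'$. The theorems of $\IHOL$ are true. A realizer of a conjunction is a pair of realizers. A realizer of a disjunction is a realizer of one disjunct with a left or right tag. A realizer of an implication sends realizers of the antecedent to realizers of the consequent. Nothing realizes $\bot$.
\item Each set $S$ determines an object $\nabla S$, and each relation on $S$, including equality, determines a relation on $\nabla S$. A true instance of the relation is realized by everything, and a false instance by nothing.
\item Quantifiers over $\nabla S$ are uniform. An element realizes $\forall x\,\varphi(x)$ if it realizes $\varphi(x)$ for all $x\in S$, and it realizes $\exists x\,\varphi(x)$ if it does so for some $x\in S$. Quantifiers over $\pow(\nabla S)$ are uniform in the same way, and range over all functions $S\to\pow(\pca)$. In particular, propositional quantifiers range uniformly over the subsets of $\pca$.
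\item Every object $V$ has an underlying set $|V|$. Relations between $\nabla S$ and $V$ are represented by functions $S\times|V|\to\pow(\pca)$.
\item $\pca'$ contains pairwise distinct numerals $\bar 0,\bar 1,\dots$, and an element $\mathsf{z}$ such that $\mathsf{z}f$ is defined and $\mathsf{z}fx\simeq f(\mathsf{z}f)x$ for all $f,x\in\pca$.
\end{enumerate}

\end{document}
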